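\documentclass[10pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{D^{1,p}(\mathbb{R}^N)}

\title{Entire nodal solutions to the critical $p$-Laplace equation by direct minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that, for $N\geq4$ and $1<p<N$, the problem
$$-\Delta_{p} u=|u|^{p^*-2}u, \qquad u\in \D,$$
has nonradial sign-changing solutions of arbitrarily large energy. This contains a theorem of Clapp and Lopez Rios. The solutions minimize the Sobolev quotient under a symmetry constraint. Compactness is obtained by truncating a minimizing sequence at twice the modulus of its own limit.
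\end{abstract}

\section{Introduction}
\label{sec:introduction}

We study sign-changing solutions of
\begin{equation}
\label{prob}
-\Delta_{p} u=|u|^{p^*-2}u, \qquad u\in \D,
\end{equation}
in dimension $N\geq4$. Here $1<p<N$, $\Delta_pu:=\mathrm{div}(|\nabla u|^{p-2}\nabla u)$ and $p^*:=\frac{Np}{N-p}$.

For $p=2$, such solutions were found by Ding \cite{di}, by del Pino, Musso, Pacard and Pistoia \cite{dmpp}, and by Clapp \cite{c}. The first ones for $p\neq2$ are due to Clapp and Lopez Rios, who showed in \cite[Theorem 1.1]{cl} that \eqref{prob} has at least $n$ nonradial sign-changing solutions if $N=4n+m$ with $n\geq1$ and $m\in\{0,1,2,3\}$. They construct a symmetric Palais--Smale sequence in a ball, analyze its blow-up in the interior and at the boundary, and prove that the gradients converge almost everywhere. This method was developed further by Clapp and Vicente-Ben\'itez \cite{cv}, who obtained infinitely many solutions, and by Chernysh \cite{ch}, who treated weighted equations and more general symmetries.

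Our purpose is to give a much simpler proof of the theorem of \cite{cl}, in the following stronger form.

\begin{theorem}
\label{thm:main}
Let $N\geq4$ and $1<p<N$. The problem \eqref{prob} has a sequence $(W_\ell)$ of nonradial sign-changing solutions such that $\int_{\R^N}|\nabla W_\ell|^p\to\infty$.
\end{theorem}

The integral $\int_{\R^N}|\nabla u|^p$ is unchanged by Euclidean motions, by changes of sign and by the dilations that preserve \eqref{prob}. So infinitely many of these solutions remain distinct modulo those transformations.

We minimize the Sobolev quotient directly in $\R^N$, following the scheme of Lieb \cite{lieb}: find a minimizing sequence $(u_k)$ with a limit $u\neq0$, split $u_k$ into two parts, and use strict concavity to discard one of them. For $p\neq2$ the obstacle is that $\int|\nabla u_k|^p$ need not split along the decomposition $u_k=u+(u_k-u)$. The usual remedies are to prove pointwise convergence of the gradients and apply the Brezis--Lieb lemma \cite{bl}, or to use the concentration-compactness principle of Lions \cite{lions}. A streamlined version of the latter, for the quotient without symmetries, was given by Dietze and Nam \cite{dn}.

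We change the decomposition instead. The first part is $u_k$ truncated at the variable heights $\pm2|u|$, and the second part is what was cut off. Both parts have the symmetries of $u_k$, and the two norms in the quotient split by dominated convergence; see Lemma \ref{lem:splitting}. As a result, the proof needs no Palais--Smale sequences, auxiliary domains, cut-off functions or limit measures, and neither the Brezis--Lieb lemma nor pointwise convergence of gradients.

Truncations of $u_k-u$ at a constant height are a classical tool for proving convergence of gradients \cite{bm}, and they are used for that purpose in \cite{cl}. We have not found Lemma \ref{lem:splitting} in the literature. The other ingredients are known. Our symmetries are essentially the pinwheel symmetries of \cite{cfs,cv}. Counting disjoint balls along an orbit is an argument that goes back to \cite{lions82} and also appears in \cite{c,cl}. Lemma \ref{lem:refined} is a refined Sobolev inequality of the type introduced in \cite{gmo}, proved by Hedberg's method \cite{h}; see also \cite{pp,vs}. Lemma \ref{lem:symcrit} is a case of Palais' principle of symmetric criticality \cite{pa}.

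Section \ref{sec:limit} describes the symmetries and shows that the minimum is attained. Theorem \ref{thm:main} is deduced in Section \ref{sec:existence}. The appendix contains the short proofs of Lemmas \ref{lem:refined} and \ref{lem:symcrit}, so that the argument depends only on textbook facts.

\section{The limit of a nodal symmetric minimizing sequence}
\label{sec:limit}

Set $q:=p^*$, and note that $q>p$ and $q-p=pq/N$. We write $|\cdot|_s$ for the norm of $L^s(\R^N)$, $B_r(x)$ for the open ball of radius $r$ and center $x$, and $B:=B_1(0)$. The space $\D:=\{u\in L^q(\R^N):|\nabla u|\in L^p(\R^N)\}$ has the norm $\|u\|:=|\nabla u|_p$, and $\mathcal{C}_c^\infty(\R^N)$ is dense in it. We use the following standard facts; see, e.g., \cite{eg,st}.

\begin{itemize}
\item[$(\mathbf{F1})$] (Sobolev, Rellich) There is a constant $C$ with $|u|_q\leq C\|u\|$ for all $u\in\D$. A bounded sequence in $\D$ has a subsequence which converges to some $u\in\D$ weakly, in $L^1_{\mathrm{loc}}(\R^N)$ and a.e.
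\item[$(\mathbf{F2})$] If $v,w\in\D$, then $\max\{v,w\}$ and $\min\{v,w\}$ belong to $\D$, and $\nabla v=\nabla w$ a.e.\ on the set $\{v=w\}$.
\item[$(\mathbf{F3})$] (Hardy--Littlewood) The function $Mf(x):=\sup_{r>0}\frac{1}{|B|}\int_B|f(x+rb)|\,\mathrm{d}b$ satisfies $|Mf|_p\leq C|f|_p$, with $C=C(N,p)$.
\end{itemize}

Write the points of $\R^N\equiv\mathbb{C}^2\times\R^{N-4}$ as $x=(z,y)$ with $z=(z_1,z_2)$; the variable $y$ is absent if $N=4$. For $\theta\in\R$ and each integer $\ell\geq1$, consider the commuting isometries
$$\rho_\theta(z,y):=(\mathrm{e}^{\mathrm{i}\theta}z_1,\mathrm{e}^{\mathrm{i}\theta}z_2,y),\qquad \tau_\ell(z,y):=(\mathrm{e}^{\mathrm{i}\pi/\ell}z_1,z_2,y),$$
and define
$$X_\ell:=\{u\in\D:\ u\circ\rho_\theta=u\text{ for all }\theta,\ \ u\circ\tau_\ell=-u\}.$$
This is a closed, hence weakly closed, subspace of $\D$. It contains the nonzero function $\mathrm{e}^{-|x|^2}\,\mathrm{Re}\,[(z_1\bar z_2)^\ell]$. Therefore
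$$S_\ell:=\inf\{\|u\|^p:u\in X_\ell,\ |u|_q=1\}$$
is finite, and it is positive by $(\mathbf{F1})$. By homogeneity,
\begin{equation}
\label{eq:sobolev}
S_\ell|u|_q^p\leq\|u\|^p\qquad\text{for all }u\in X_\ell.
\end{equation}

A \emph{rescaling} of $u$ is a function of the form
$$(z,y)\mapsto r^{N/q}\,u(rz,\,ry+\eta),\qquad r>0,\quad\eta\in\R^{N-4}.$$
Rescalings preserve both norms $\|\cdot\|$ and $|\cdot|_q$, the invariance under $\rho_\theta$, and each space $X_\ell$.

Our first lemma produces a nonzero limit.

\begin{lemma}
\label{lem:nonzero}
Let $(u_k)$ be a bounded sequence in $\D$ such that $|u_k|_q=1$ and $u_k\circ\rho_\theta=u_k$ for all $k$ and $\theta$. After rescaling each $u_k$ and passing to a subsequence, $(u_k)$ converges weakly, in $L^1_{\mathrm{loc}}(\R^N)$ and a.e.\ to some $u\neq0$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:refined}, there are $\delta>0$, radii $r_k>0$ and points $(\zeta_k,\eta_k)$ such that the mean of $|u_k|$ over $B_{r_k}(\zeta_k,\eta_k)$ is at least $\delta r_k^{-N/q}$. Replace $u_k$ by its rescaling with parameters $r_k$ and $\eta_k$, and set $\xi_k:=(\zeta_k/r_k,0)$. Then
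\begin{equation}
\label{eq:mass}
\int_{B_1(\xi_k)}|u_k|\geq\delta|B|.
\end{equation}
Jensen's inequality and the invariance of $u_k$ give $\int_{B_1(\rho_\theta\xi_k)}|u_k|^q\geq\delta^q|B|$ for every $\theta$. Since $|u_k|_q=1$, at most $\delta^{-q}|B|^{-1}$ of the balls $B_1(\rho_\theta\xi_k)$, $\theta\in\R$, can be pairwise disjoint. Their centers fill a circle of radius $|\xi_k|$, so $(\xi_k)$ is bounded. Thus a fixed ball $B_R(0)$ contains every $B_1(\xi_k)$. By \eqref{eq:mass}, the limit $u$ provided by $(\mathbf{F1})$ satisfies $\int_{B_R(0)}|u|\geq\delta|B|$.
\end{proof}

The next lemma is the main step. It involves no symmetry and no equation.

\begin{lemma}
\label{lem:splitting}
Let $(u_k)$ be a bounded sequence in $\D$ which converges a.e.\ to $u\in\D$. Set
$$h:=2|u|,\qquad v_k:=\max\{-h,\min\{u_k,h\}\},\qquad w_k:=u_k-v_k.$$
Then $v_k,w_k\in\D$, $v_k\to u$ in $L^q(\R^N)$, and
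\begin{equation}
\label{eq:splitting}
\|u_k\|^p=\|v_k\|^p+\|w_k\|^p+o(1),\qquad |u_k|_q^q=|v_k|_q^q+|w_k|_q^q+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By $(\mathbf{F2})$, the functions $h$, $v_k$ and $w_k$ are in $\D$. As $|v_k|\leq h$ and $v_k\to u$ a.e., we have $v_k\to u$ in $L^q(\R^N)$.

Let $E_k:=\{|u_k|>h\}$. Almost every point where $u\neq0$ lies outside $E_k$ for all large $k$. At almost every point where $u=0$, both $h$ and $\nabla h$ vanish, by $(\mathbf{F2})$. So dominated convergence yields
\begin{equation}
\label{eq:small}
\int_{E_k}|\nabla h|^p\to0\qquad\text{and}\qquad\int_{E_k}h^q\to0.
\end{equation}
Outside $E_k$ we have $v_k=u_k$, and at each point of $E_k$ we have $v_k=h$ or $v_k=-h$. By $(\mathbf{F2})$, it follows that $\nabla v_k=\nabla u_k$ a.e.\ outside $E_k$ and $|\nabla v_k|=|\nabla h|$ a.e.\ in $E_k$. Using \eqref{eq:small}, the triangle inequality in $L^p(E_k)$ and the boundedness of $(u_k)$, we get
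\begin{align*}
\|v_k\|^p&=\int_{\R^N\smallsetminus E_k}|\nabla u_k|^p+\int_{E_k}|\nabla h|^p=\int_{\R^N\smallsetminus E_k}|\nabla u_k|^p+o(1),\\
\|w_k\|^p&=\int_{E_k}|\nabla u_k-\nabla v_k|^p=\int_{E_k}|\nabla u_k|^p+o(1).
\end{align*}
The sum of these two lines is the first identity in \eqref{eq:splitting}. The same computation, with the functions in place of their gradients and $q$ in place of $p$, gives the second.
\end{proof}

\begin{theorem}
\label{thm:minimum}
For every $\ell\geq1$ there exists $u\in X_\ell$ with $|u|_q=1$ and $\|u\|^p=S_\ell$.
\end{theorem}

\begin{proof}
Take $u_k\in X_\ell$ with $|u_k|_q=1$ and $\|u_k\|^p\to S_\ell$. By Lemma \ref{lem:nonzero}, we may assume that $u_k\to u$ weakly and a.e., with $u\in X_\ell$ and $u\neq0$. Then $\|u\|^p\leq S_\ell$ and, by Fatou's lemma, $\alpha:=|u|_q^q\in(0,1]$. It is enough to show that $\alpha=1$.

Let $h$, $v_k$ and $w_k$ be as in Lemma \ref{lem:splitting}. The function $h$ is invariant under $\rho_\theta$ and $\tau_\ell$, and $t\mapsto\max\{-a,\min\{t,a\}\}$ is odd for each $a\geq0$. Hence $v_k,w_k\in X_\ell$. The lemma gives $|v_k|_q^q\to\alpha$ and $|w_k|_q^q\to1-\alpha$. Applying \eqref{eq:sobolev} to $v_k$ and to $w_k$, we obtain
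$$S_\ell=\lim_{k\to\infty}\left(\|v_k\|^p+\|w_k\|^p\right)\geq S_\ell\left(\alpha^{p/q}+(1-\alpha)^{p/q}\right).$$
Since $S_\ell>0$ and $t^{p/q}>t$ for $t\in(0,1)$, this is impossible if $\alpha<1$.
\end{proof}

\section{Entire nodal solutions of large energy}
\label{sec:existence}

The minimizers will be told apart by their energies.

\begin{lemma}
\label{lem:energy}
$S_\ell\to\infty$ as $\ell\to\infty$.
\end{lemma}

\begin{proof}
Otherwise there are $\ell_k\to\infty$ and $u_k\in X_{\ell_k}$ such that $|u_k|_q=1$ and $(u_k)$ is bounded in $\D$. By Lemma \ref{lem:nonzero}, we may assume that $u_k\to u\neq0$ in $L^1_{\mathrm{loc}}(\R^N)$. Let $\varphi\in\mathcal{C}_c^\infty(\R^N)$. As $u_k\circ\tau_{\ell_k}=-u_k$, a change of variables gives
$$\int_{\R^N}u_k\,(\varphi+\varphi\circ\tau_{\ell_k})=0.$$
The functions $\varphi\circ\tau_{\ell_k}$ are supported in a fixed ball and converge uniformly to $\varphi$. So $\int_{\R^N}u\varphi=0$ for every $\varphi$, contradicting $u\neq0$.
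\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $u\in X_\ell$ be the minimizer given by Theorem \ref{thm:minimum}. By Lemma \ref{lem:symcrit}, $-\Delta_pu=S_\ell|u|^{q-2}u$. Hence $W_\ell:=S_\ell^{1/(q-p)}u$ solves \eqref{prob}, and $\|W_\ell\|^p=S_\ell^{N/p}\to\infty$ by Lemma \ref{lem:energy}.

Since $W_\ell\neq0$ and $W_\ell\circ\tau_\ell=-W_\ell$, this solution changes sign and is not radial about any fixed point of $\tau_\ell$, such as the origin. Nor is it radial about a point $a\neq\tau_\ell a$. Indeed, it would then be even about both $a$ and $\tau_\ell a$, hence periodic, which is impossible for a nonzero function in $L^q(\R^N)$.
\end{proof}

The same argument also gives the existence result for general symmetries in \cite[Theorem 3.1]{cl}, and with it the particular solutions found there. Let $G$ be a closed subgroup of $O(N)$ whose orbits are either infinite or single points, and let $\phi:G\to\{1,-1\}$ be a continuous homomorphism. Replace $X_\ell$ by $\{u\in\D:u\circ g=\phi(g)u\text{ for all }g\in G\}$, assumed to be nonzero. Only two changes are needed.

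First, in Lemma \ref{lem:nonzero} one translates along the space $F$ of $G$-fixed points, so that $\xi_k\in F^\perp$. Suppose that $|\xi_k|\to\infty$ and $\xi_k/|\xi_k|\to e$ along a subsequence. Then $e\notin F$, so for any $j$ there are $g_1,\ldots,g_j\in G$ such that the points $g_ie$ are distinct. The balls $B_1(g_i\xi_k)$ are pairwise disjoint for large $k$, which is impossible if $j>\delta^{-q}|B|^{-1}$. Second, in Lemma \ref{lem:symcrit} one takes $\bar\varphi:=\int_G\phi(g)\,\varphi\circ g\,\mathrm{d}\mu(g)$, where $\mu$ is the Haar probability measure of $G$.

\appendix

\section{Appendix}
\label{sec:appendix}

We prove the two known results used above. Let $u_r(x):=\frac{1}{|B|}\int_Bu(x+rb)\,\mathrm{d}b$ denote the mean of $u$ over $B_r(x)$, and set
$$A(u):=\sup\{r^{N/q}\,|u_r(x)|:x\in\R^N,\ r>0\}.$$
By H\"older's inequality, $A(u)$ is finite for $u\in L^q(\R^N)$.

\begin{lemma}
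\label{lem:refined}
There is a constant $C=C(N,p)$ such that
$$|u|_q^q\leq C\,A(u)^{q-p}\,\|u\|^p\qquad\text{for all }u\in\D.$$
\end{lemma}

\begin{proof}
Let $f:=|\nabla u|$ and $A:=A(u)$. For $r>0$ we have
$$\frac{\mathrm{d}}{\mathrm{d}r}u_r(x)=\frac{1}{|B|}\int_B\nabla u(x+rb)\cdot b\,\mathrm{d}b.$$
This is clear for smooth $u$, and follows by approximation in general. The right-hand side is at most $Mf(x)$ in absolute value. If $x$ is a Lebesgue point of $u$, integration over $(0,r)$ gives
$$|u(x)|\leq r\,Mf(x)+|u_r(x)|\leq r\,Mf(x)+A\,r^{-N/q}\qquad\text{for all }r>0.$$
If $u(x)\neq0$, then $A>0$, and we choose $r$ so that $A\,r^{-N/q}=\frac12|u(x)|$. Then $|u(x)|\leq2r\,Mf(x)$ and $r^p=(2A/|u(x)|)^{q-p}$. Therefore
$$|u|^q\leq2^qA^{q-p}(Mf)^p\qquad\text{a.e. in }\R^N.$$
Integrate this inequality and apply $(\mathbf{F3})$.
\end{proof}

\begin{lemma}
\label{lem:symcrit}
If $u\in X_\ell$, $|u|_q=1$ and $\|u\|^p=S_\ell$, then $-\Delta_pu=S_\ell|u|^{q-2}u$ weakly in $\R^N$.
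\end{lemma}

\begin{proof}
Consider the continuous linear functional on $\D$ given by
$$L(\varphi):=\int_{\R^N}\left(|\nabla u|^{p-2}\nabla u\cdot\nabla\varphi-S_\ell|u|^{q-2}u\varphi\right).$$
If $\varphi\in X_\ell$, then by \eqref{eq:sobolev} the function $t\mapsto\|u+t\varphi\|^p-S_\ell|u+t\varphi|_q^p$ has a minimum at $t=0$. Its derivative there is $pL(\varphi)$, so $L$ vanishes on $X_\ell$.

Now let $\varphi\in\mathcal{C}_c^\infty(\R^N)$ be arbitrary. Since $\tau_\ell$ has order $2\ell$ and commutes with every $\rho_\theta$, the function
$$\bar\varphi:=\frac{1}{4\pi\ell}\sum_{j=0}^{2\ell-1}(-1)^j\int_0^{2\pi}\varphi\circ\tau_\ell^j\circ\rho_\theta\,\mathrm{d}\theta$$
belongs to $X_\ell$. As $u\in X_\ell$, a change of variables shows that $L(\varphi\circ\tau_\ell^j\circ\rho_\theta)=(-1)^jL(\varphi)$. By Fubini's theorem, $L(\varphi)=L(\bar\varphi)=0$. By density, $L$ vanishes on $\D$.
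\end{proof}

\end{document}
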